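\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\sN}{\mathsf N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fractional diffusion in composite media]{Gradient bounds and optimal regularity for\\ fractional diffusion in composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}

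\begin{abstract}
We consider nonlocal equations of order $2s$ in a medium made of two materials, with coefficients $a$ and $c$ inside the materials and $b$ for interactions between them. The interfaces are $C^{1,\alpha}$ and may touch. For second order equations, Li and Vogelius proved that the gradient is bounded independently of the distance between the interfaces.

We determine exactly when this remains true: either $s\ge\frac12$ and $2(1-s)b^2+(2s-1)(a+c)b\ge 2s\,ac$, or $s<\frac12$ and $b^2=ac$. For all other parameters we find the best H\"older exponent for which a distance-independent estimate holds, and we prove the estimate with that exponent.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$, and let $\R^n$ be divided into two measurable sets $E_1$, $E_2$, called the phases. This paper deals with local minimizers of the energy
\[
\frac14\iint \sigma(x,y)\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy-\int fu\,dx,
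\qquad
\sigma=\begin{cases}a&\text{in }E_1\times E_1,\\ c&\text{in }E_2\times E_2,\\ b&\text{elsewhere,}\end{cases}
\]
where $a,b,c>0$. They are weak solutions of
\begin{equation}\label{eq:main}
Lu(x):={\rm p.v.}\int_{\R^n}\sigma(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy=f(x).
\end{equation}
The constants play two different roles:

\vspace{2mm}
\noindent$\bullet$\, The \textbf{conductivities} $a$ and $c$ describe the two materials, as in the classical transmission problem.

\vspace{2mm}
\noindent$\bullet$\, The \textbf{coupling} $b$ has no classical counterpart. It is a modelling choice, for instance some mean of $a$ and $c$.

\vspace{2mm}
In a composite material the inclusions are closely packed. For second order equations, Babu\v ska, Andersson, Smith and Levin \cite{BASL} observed numerically that the gradient stays bounded as the inclusions approach each other. This was proved by Bonnetier and Vogelius \cite{BV} for two touching disks, by Li and Vogelius \cite{LV} for general $C^{1,\alpha}$ inclusions, and by Li and Nirenberg \cite{LN} for systems. We address the corresponding nonlocal problem:
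\[
\textit{Is $\nabla u$ bounded independently of the distance between the interfaces?}
\]

Nonlocal interface models appear for example in \cite{SGP,BC17,Daoud}, and the choice $b=\sqrt{ac}$ gives the fractional conductivity equation of \cite{Covi}. Solutions of \eqref{eq:main} are H\"older continuous, with a small unspecified exponent, by the theory for measurable kernels \cite{Kas}. Better estimates are known for coefficients that are continuous or close to translation invariant \cite{Fall,Now,KNS}, and for periodic coefficients \cite{KNW}, but they do not apply to a jump of arbitrary size. Sharp exponents have been found in three neighbouring problems. Kriventsov \cite{Kri} treated an interface between a local and a nonlocal medium; see also \cite{BC25}. Fall and Ros-Oton \cite{FR} treated the regional fractional Laplacian, which corresponds to $b=0$. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} treated the nonlocal Neumann problem, which corresponds to $a=b$, $c=0$. For $a,b,c>0$ the optimal regularity was, to our knowledge, unknown even for one flat interface.

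We answer the question for all $n\ge1$ and all $s,a,b,c$. The geometry is the usual one. Given $\alpha\in(0,1)$ and an integer $M\ge2$, we call the medium \emph{$(\alpha,M)$-layered} if there are $\ell\le M$ functions $\psi_1\le\dots\le\psi_\ell$ on $\R^{n-1}$, with $\|\nabla\psi_k\|_{C^{0,\alpha}(\R^{n-1})}\le M$, such that each of the sets
\[
B_1\cap\{\psi_k(x')<x_n<\psi_{k+1}(x')\},\qquad 0\le k\le \ell,\quad \psi_0=-\infty,\quad \psi_{\ell+1}=+\infty,
\]
lies in a single phase. The graphs may touch, and nothing is required outside $B_1$. Finitely many disjoint $C^{1,\alpha}$ inclusions have this form near every point, after a rotation and a dilation.

The answer depends on a \emph{critical coupling} $b_*=b_*(s,a,c)>0$, defined by
\begin{equation}\label{eq:bstar}
b_*^2=ac\quad\text{if } s\le\tfrac12,\qquad\quad
2(1-s)b_*^2+(2s-1)(a+c)b_*=2s\,ac\quad\text{if } s\ge\tfrac12 .
\end{equation}

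\begin{theorem}[Gradient bounds]\label{thm:grad}
Let $s\in(0,1)$ and $a,b,c>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, in every $(\alpha,M)$-layered medium, every weak solution of $Lu=0$ in $B_1$ satisfies
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\le C\|u\|_{L^\infty(\R^n)}.
\]
\item[(ii)] Either $s\ge\frac12$ and $b\ge b_*$, or $s<\frac12$ and $b=b_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $a\ne c$. For $s>\frac12$, the number $b_*$ lies strictly between the harmonic and the geometric mean of $a$ and $c$. Hence the three classical means behave differently as choices of $b$. The harmonic mean never gives a gradient bound. The arithmetic mean gives one exactly when $s\ge\frac12$. The geometric mean gives one for every $s$.
\end{remark}

To describe the remaining cases we use the entire functions
\[
S(\beta)=\frac{\sin\pi(s-\beta)}{\sin\pi s},\qquad G(\beta)=\frac{\Gamma(2s)}{\Gamma(\beta+1)\Gamma(2s-\beta)},
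\]
\begin{equation}\label{eq:D}
D(\beta)=\big(aS+(b-a)G\big)\big(cS+(b-c)G\big)-b^2 .
\end{equation}
Set $\beta_0=\max\{0,2s-1\}$ and $\beta_1=\min\{1,2s\}$. If $b\le b_*$, then $D$ has exactly one zero $\beta_*$ in $(\beta_0,\beta_1]$, and $\beta_*=\beta_1$ only for $b=b_*$; see Lemma \ref{lem:real}. We define
\begin{equation}\label{eq:mu}
\mu(a,b,c)=\begin{cases}
\beta_*&\text{if }b<b_*,\\
1&\text{if }b=b_*,\\
\min\{1,2s\}&\text{if }b>b_*.
\end{cases}
\end{equation}

\begin{theorem}[Optimal exponent]\label{thm:opt}
Let $s\in(0,1)$, $a,b,c>0$ and $\mu=\mu(a,b,c)$. Let $u$ be a weak solution of $Lu=f$ in $B_1$, in an $(\alpha,M)$-layered medium, where $f\in L^\infty(B_1)$, and $f=0$ if $\mu\ge2s$. Then
\begin{equation}\label{eq:est}
\|u\|_{C^{0,\mu}(B_{1/2})}\le C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_1)}\big),
\end{equation}
where $C=C(n,s,a,b,c,\alpha,M)$.

If $\mu<1$, the estimate is false with any larger exponent, already for $f=0$.
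\end{theorem}

For $s<\frac12$ the exponent is discontinuous at $b=\sqrt{ac}$. The reason is that the coefficient of the leading singular term vanishes at that value; see Lemma \ref{lem:1D}.

In the Lipschitz range we also find what replaces the continuity of the flux.

\begin{theorem}[Transmission condition]\label{thm:trans}
In Theorem \ref{thm:opt}, assume that $\mu=1$ and that $a,b,c$ are not all equal. Let $x_0\in B_{1/2}$ belong to exactly one of the graphs, and let this graph separate $E_1$ from $E_2$, with unit normal $\nu$. Then the one-sided derivatives $\partial^1_\nu u(x_0)$ and $\partial^2_\nu u(x_0)$, taken from $E_1$ and $E_2$, exist. If $s>\frac12$ and $b=b_*$, then
\[
\big(2sa-(2s-1)b\big)\,\partial_\nu^1u(x_0)=b\,\partial_\nu^2u(x_0).
\]
In all other cases both derivatives vanish.
\end{theorem}

As $s\to1$ we have $b_*\to2ac/(a+c)$, and this relation turns into $a\,\partial^1_\nu u=c\,\partial^2_\nu u$.

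For $s>\frac12$ we can allow any number of materials. Let $E_1,\dots,E_m$ be a partition of $\R^n$, and let $\sigma=a_{ij}$ in $E_i\times E_j$, where $A=(a_{ij})$ is a symmetric matrix with positive entries.

\begin{theorem}[Several phases]\label{thm:multi}
Let $s>\frac12$ and $m\ge2$. Then \eqref{eq:est} holds in every $(\alpha,M)$-layered medium with $m$ phases, with $C=C(n,s,A,\alpha,M)$ and
\[
\mu=\min_{i\ne j}\mu(a_{ii},a_{ij},a_{jj}).
\]
If $\mu<1$, it is false with any larger exponent.
\end{theorem}

\begin{remark}[The 1D case]
Let $n=1$ and $E_1=(0,\infty)$. Then $D(\beta)=0$ is the condition for a combination of $x_+^\beta$ and $x_-^\beta$ to solve $Lu=0$ away from the origin. Non-real zeros would give oscillating solutions, and such zeros do occur in the Neumann problem \cite{DRVW}. We must therefore exclude them from the relevant strip, for all $a,b,c$ at once.

We write the equation as $PQ=1$, where $P$ and $Q$ lie on the line through $G(\beta)$ and $S(\beta)$ in $\mathbb C$. The segment from $P$ to $1/P$ always meets $[-1,1]$. On the other hand, a maximum principle shows that for non-real $\beta$ in the strip the line avoids $[-1,1]$. This last statement does not involve $a,b,c$.
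\end{remark}

We pass from one-dimensional homogeneous solutions to regularity by a Liouville theorem and a blow-up argument, as in \cite{Serra,RS,FR}. The use of the Mellin transform for such classifications goes back to Kondrat'ev \cite{Kon}, and was developed for nonlocal operators on the line in \cite{DRVW}. To handle touching interfaces, we split the scales around a point into at most $M+1$ ranges, in each of which the medium is close to one flat interface. The errors are summable over each range, which is why no exponent is lost.

\subsection{Preliminaries and definitions}

We write $K(x)=|x|^{-n-2s}$. A medium is described by the map $\iota:\R^n\to\{1,\dots,m\}$ equal to $i$ on $E_i$, and $\sigma_\iota(x,y)=a_{\iota(x)\iota(y)}$. For $m=2$ we have $A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Given $\xi\in\R^m$, we denote by $\xi_\iota$ the function $x\mapsto\xi_{\iota(x)}$. Set
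\[
\B_\iota(u,\vp)=\frac12\iint\sigma_\iota(x,y)\big(u(x)-u(y)\big)\big(\vp(x)-\vp(y)\big)K(x-y)\,dx\,dy .
\]

\begin{definition}
A \emph{weak solution} of $Lu=f$ in $B_1$ is a function $u\in L^\infty(\R^n)\cap H^s_{\rm loc}(B_1)$ with $\B_\iota(u,\vp)=\int f\vp$ for every $\vp\in C_c^\infty(B_1)$.
\end{definition}

A medium $\iota_0$ is \emph{flat} if, after a rotation, it equals $i_+$ in $\{x_n>0\}$ and $i_-$ in $\{x_n<0\}$. We allow $i_+=i_-$. We use the averaged norms
\[
\|w\|_r=\Big(\frac1{|B_r|}\int_{B_r}w^2\Big)^{1/2}.
\]

\subsection{Organization of the paper}

Section \ref{sec2} locates the zeros of $D$. Section \ref{sec3} classifies entire solutions in flat media, and Section \ref{sec4} compares layered media with flat ones. The estimate \eqref{eq:est} and Theorem \ref{thm:trans} are proved in Section \ref{sec5}. Section \ref{sec6} contains the counterexamples and completes the proofs of Theorems \ref{thm:grad}, \ref{thm:opt} and \ref{thm:multi}.

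\section{1D homogeneities}\label{sec2}

In this section $n=1$, $E_1=(0,\infty)$ and $E_2=(-\infty,0)$. For $-1<\re\beta<2s$ we have
\begin{equation}\label{eq:integrals}
\int_0^\infty\frac{t^\beta\,dt}{(1+t)^{1+2s}}=\frac1{2sG(\beta)},\qquad
{\rm p.v.}\int_0^\infty\frac{1-t^\beta}{|1-t|^{1+2s}}\,dt=\frac{S(\beta)-G(\beta)}{2sG(\beta)} .
\end{equation}
The first identity is Euler's Beta integral. The second follows, by the reflection formula and analyticity in $\beta$, from
\[
(-\Delta)^sx_+^\beta=\frac{\Gamma(\beta+1)}{\Gamma(\beta-2s+1)}\frac{\sin\pi(\beta-s)}{\sin\pi(\beta-2s)}\,x^{\beta-2s},\qquad x>0,
\]
where $(-\Delta)^s$ has normalizing constant $\Gamma(2s+1)\sin(\pi s)/\pi$; see \cite[Section 2]{FR}. Therefore, away from the origin,
\begin{equation}\label{eq:symbol}
L\big(\zeta_1x_+^\beta+\zeta_2x_-^\beta\big)=\zeta_1'x_+^{\beta-2s}+\zeta_2'x_-^{\beta-2s},\qquad
\zeta'=\frac{\sN(\beta)\zeta}{2sG(\beta)},
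\end{equation}
where
\[
\sN=\begin{pmatrix}aS+(b-a)G&-b\\-b&cS+(b-c)G\end{pmatrix},\qquad \det\sN=D .
\]

It is convenient to use also the variable $z=\beta-s+\frac12$, and we write $S[z]=S(\beta)$, and so on. Then
\begin{equation}\label{eq:SG}
S[z]=\frac{\cos\pi z}{\sin\pi s},\qquad G[z]=\frac{4^s}\pi\int_0^{\pi/2}(\cos\theta)^{2s-1}\cos(2z\theta)\,d\theta ,
\end{equation}
the latter by \cite[3.631(9)]{GR}. So $S,G,D$ are even in $z$ and real on the real axis. The points $\beta_0$ and $\beta_1$ correspond to $z_0=|s-\frac12|$ and $1-z_0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $G[z]/S[z]\to0$ as $|z|\to\infty$ in the set $\{|\im z|\ge1\}\cup\{\re z\in\mathbb Z\}$. In particular, $D$ has finitely many zeros in each vertical strip.
\item[(ii)] $G[z_0]=S[z_0]=1$, $S[1-z_0]=-1$, and $G'[z]<0$ for $0<z\le1$.
\item[(iii)] If $z_0<z\le1-z_0$, then $0\le G[z]<1$ and $S[z]<G[z]$.
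\item[(iv)] If $z^2$ is real and $z^2<z_0^2$, then $S[z]\ge G[z]>1$, and hence $D[z]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating $(\cos\theta)^{2s-1}$ in $L^1$ by test functions and integrating by parts, we see that $G[z]=o(e^{\pi|\im z|})$ as $|z|\to\infty$. This gives (i), since then $D/S^2\to ac$ as $|\im z|\to\infty$. Part (ii), and the bounds for $G$ in (iii) and (iv), follow from the definitions and \eqref{eq:SG}.

Changing $t$ into $1/t$ on $(1,\infty)$ in \eqref{eq:integrals}, we get
\[
\frac{S-G}{2sG}=\int_0^1\frac{(1-t^\beta)(1-t^{2s-1-\beta})}{(1-t)^{1+2s}}\,dt .
\]
The two factors in the numerator have opposite signs if $\beta_0<\beta<2s$. They have the same sign if $z$ is real and $|z|<z_0$, and they are complex conjugate if $z$ is imaginary. Finally, $S=-1<G$ at $1-z_0$.
\end{proof}

The next lemma is the main step of this section.

\begin{lemma}\label{lem:complex}
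For all $a,b,c>0$, every zero of $D$ with $|\re z|\le1$ is real.
\end{lemma}

\begin{proof}
By symmetry and Lemma \ref{lem:basic}(iv), it suffices to consider
\[
\Sigma=\{0<\re z\le1,\ \im z>0\}.
\]
Fix $t\in[-1,1]$ and let $H=(G-t)/(S-t)$. The zeros of $S-t$ are real, so $H$ is holomorphic near each point of $\Sigma$. We claim that
\begin{equation}\label{eq:herglotz}
\im H>0\qquad\text{in }\Sigma .
\end{equation}
If $z=1+iy$ with $y>0$, then $S=-\cosh(\pi y)/\sin\pi s<-1$, while
\[
\im G=-\frac{4^s}\pi\int_0^{\pi/2}(\cos\theta)^{2s-1}\sin(2\theta)\sinh(2y\theta)\,d\theta<0 .
\]
So \eqref{eq:herglotz} holds on this half-line.

Suppose that $s\ne\frac12$. Then $S-t$ has exactly one zero $z_t$ in $\overline\Sigma$. It lies in $[z_0,1-z_0]\subset(0,1)$, and $S'[z_t]<0$. Since $G[z_t]\ge S[z_t]=t$, the residue of $H$ at $z_t$ is nonpositive. Hence $\liminf\im H\ge0$ as $z\to z_t$ in $\Sigma$. On the rest of $[0,1]$, and on the imaginary axis, $H$ is real. Also $H\to0$ at infinity in $\Sigma$. The minimum principle gives $\im H\ge0$ in $\Sigma$, and by continuity in $s$ this holds for $s=\frac12$ too. The strong minimum principle now gives \eqref{eq:herglotz}.

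Let $z\in\Sigma$ and $p\in\R$. If $G+p(S-G)=t$, then $(1-p)H+p=0$, which is impossible by \eqref{eq:herglotz}. Thus the convex set $\{G+p(S-G):p\in\R\}$ does not meet $[-1,1]$.

Assume now that $D[z]=0$. Then $P=G+\frac ab(S-G)$ and $Q=G+\frac cb(S-G)$ belong to this set and satisfy $PQ=1$. The set then contains
\[
\frac{P+|P|^2Q}{1+|P|^2}=\frac{2\re P}{1+|P|^2}\in[-1,1],
\]
a contradiction.
\end{proof}

Since Lemma \ref{lem:complex} holds for every $b$, it also controls the real zeros.

\begin{lemma}\label{lem:real}
If $b>b_*$, then $D$ has no zero in $(\beta_0,\beta_1]$. If $b\le b_*$, it has exactly one, $\beta_*$, and the map $b\mapsto\beta_*$ is an increasing bijection from $(0,b_*]$ onto $(\beta_0,\beta_1]$. The zero $\beta_*$ is simple, except possibly when $s=\frac12$ and $b=b_*$. If $s\ne\frac12$, then $\beta_0$ is a simple zero.
\end{lemma}

\begin{proof}
The equation $D=0$ reads
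\begin{equation}\label{eq:quad}
(1-G^2)\,b^2+(a+c)\,G(G-S)\,b=ac\,(G-S)^2 .
\end{equation}
By Lemma \ref{lem:basic}(iii), for each $\beta\in(\beta_0,\beta_1]$ it has exactly one positive root $b(\beta)$. This root is simple, so it extends holomorphically near $\beta$. As $\beta\downarrow\beta_0$ we have
\[
b(\beta)\le\frac{ac\,(G-S)}{(a+c)G}\to0 .
\]
At $\beta_1$ we have $S=-1$ and $G=\max\{0,2s-1\}$, so $b(\beta_1)=b_*$.

Suppose that $b'(\beta)=0$ at a point with $z<1$. Then the function $b(\cdot)$ takes positive real values at non-real points arbitrarily close to $\beta$. This contradicts Lemma \ref{lem:complex}. Hence $b'>0$ at all points of $(\beta_0,\beta_1]$ with $z<1$, and at those points $\partial_\beta D=-b'\,\partial_bD\ne0$. The only point with $z=1$ is $\beta_1$ for $s=\frac12$.

Finally, let $s\ne\frac12$. At $\beta_0$ we have $D'=2b^2G'+b(a+c)(S-G)'$, and this is negative by Lemma \ref{lem:basic}(ii),(iii).
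\end{proof}

For the geometric mean we need to go further to the right.

\begin{lemma}\label{lem:geom}
Let $s\le\frac12$, $b^2=ac$ and $a\ne c$. Then the only zero of $D$ in $\{0<\re\beta\le1\}$ is $\beta=2s$, and it is simple.
\end{lemma}

\begin{proof}
Let $q=(a+c-2b)/b>0$. Then
\[
D=b^2\big(S^2-1-qG(G-S)\big).
\]
If $s=\frac12$, Lemmas \ref{lem:complex} and \ref{lem:real} leave only the simplicity to be checked. At $\beta=1$ we have $S=-1$, $S'=G=0$ and $G'=-1$, so $D'(1)=qb^2>0$.

Let $s<\frac12$, and put $J=G(G-S)/(S^2-1)$, so that $D=b^2(S^2-1)(1-qJ)$. We have
\[
S^2-1=\frac{\sin(\pi\beta)\sin\pi(\beta-2s)}{\sin^2\pi s}.
\]
Its zeros in $\{\re z\ge0\}$ are simple, and are located at $\beta=k$ and $\beta=2s+k$, for $k=0,1,2,\dots$. The numerator of $J$ vanishes at $\beta=0$ and at $\beta=2s+k$. At $\beta=k\ge1$ we have
\[
S=(-1)^k,\qquad G=(-1)^k\prod_{j=1}^k\Big(1-\frac{2s}j\Big),\qquad (S^2-1)'=-\frac{\pi\sin2\pi s}{\sin^2\pi s}.
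\]
Thus $G(G-S)<0$, and $J$ has a simple pole at $z_k=k-s+\frac12$, with residue $r_k>0$.

By Lemma \ref{lem:basic}(i), $J\to0$ uniformly on the squares $\max\{|\re z|,|\im z|\}=j$ as the integer $j$ tends to infinity. Since $J$ is even, Cauchy's formula gives
\[
J[z]=\sum_{k\ge1}\frac{2z_kr_k}{z^2-z_k^2}.
\]
This can be a positive number only if $z^2$ is real and larger than $z_1^2$. So $1-qJ$ is finite and nonzero for $0<\re\beta\le1$, $\beta\ne1$. Also $D(1)=-qb^2G(G-S)>0$, and the lemma follows.
\end{proof}

The previous lemmas give:

\begin{corollary}\label{cor:zeros}
Assume that $s>\frac12$, or that $a,b,c$ are not all equal. Then the zeros of $D$ in $\{s-\frac32\le\re\beta\le\mu(a,b,c)\}$ are real. Those larger than $s-\frac12$ are simple, and each of them equals $\beta_0$ or, if $b\le b_*$, $\beta_*$.
\end{corollary}

The kernels of $\sN(0)$ and $\sN(2s-1)$ are spanned by $(1,1)$. When $b\le b_*$ and $\beta_*<2s$, the kernel of $\sN(\beta_*)$ gives the profile
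\begin{equation}\label{eq:h}
h(x)=b\,x_+^{\beta_*}+\big(aS(\beta_*)+(b-a)G(\beta_*)\big)\,x_-^{\beta_*}.
\end{equation}
It belongs to $H^s_{\rm loc}(\R)$ because $\beta_*>\beta_0\ge s-\frac12$. By \eqref{eq:symbol}, the distribution $\vp\mapsto\B_\iota(h,\vp)$ is supported at the origin. It is homogeneous of degree $\beta_*-2s>-1$, so it vanishes. Thus $Lh=0$ weakly on the whole line.

\section{Liouville theorems for a flat interface}\label{sec3}

If $a=b=c$, then $L$ is a multiple of $(-\Delta)^s$, $\mu=1$, and \eqref{eq:est} is classical. In Sections \ref{sec3}--\ref{sec5} we assume one of the following:
\begin{itemize}
\item $m=2$, the numbers $a,b,c$ are not all equal, and $\mu=\mu(a,b,c)$;
\item $s>\frac12$, and $\mu$ is as in Theorem \ref{thm:multi}.
\end{itemize}
In both cases $\beta_0<\mu\le1$. We fix $\e\in(0,\frac12)$ so small that $\gamma:=\mu+\e$ satisfies
\[
\gamma<2s+1,\qquad \gamma<1\ \text{ if }\mu<1,\qquad \gamma<2s\ \text{ if }\mu<2s,
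\]
and that, for every pair of distinct phases, $D$ has no zeros in $\{\mu<\re\beta\le\gamma\}$. We will decrease $\e$ once more in Section \ref{sec5}.

\subsection{Generalized solutions}

We work with functions satisfying
\begin{equation}\label{eq:growth}
\|w\|_t\le\Lambda t^\gamma\qquad\text{for all }t\ge1 .
\end{equation}
Since $\gamma$ may exceed $2s$, we subtract the divergent part of the operator, following \cite{DSV}; see also \cite{FR,DRVW}. Let $K_1=K\mathbf 1_{\{|y|>1\}}$ and
\begin{multline*}
\tB_\iota(w,\vp)=\frac12\iint\sigma_\iota(x,y)\Big\{\big(w(x)-w(y)\big)\big(\vp(x)-\vp(y)\big)K(x-y)\\
+\vp(x)w(y)K_1(y)+\vp(y)w(x)K_1(x)\Big\}\,dx\,dy .
\end{multline*}
If $wK_1$ is integrable, then
\begin{equation}\label{eq:BvsB}
\tB_\iota(w,\vp)=\B_\iota(w,\vp)+\int(A\tau)_\iota\,\vp,\qquad \tau_j=\int_{\{\iota=j\}}wK_1 .
\end{equation}
If $\vp$ is supported in $B_t$, with $t\ge1$, then
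\begin{equation}\label{eq:split}
\begin{split}
\tB_\iota(w,\vp)={}&\frac12\iint_{B_{2t}\times B_{2t}}\sigma_\iota\big(w(x)-w(y)\big)\big(\vp(x)-\vp(y)\big)K(x-y)\\
&+\iint\sigma_\iota\,\vp(x)\,\Psi_w(x,y),
\end{split}
\end{equation}
where $\Psi_w=(w(x)-w(y))K(x-y)\mathbf 1_{\{|y|>2t\}}+w(y)K_1(y)$ satisfies
\begin{equation}\label{eq:Psi}
|\Psi_w(x,y)|\le C_t\big(|w(x)|+|w(y)|/|y|\big)K_1(y),\qquad x\in B_t .
\end{equation}
So the integral converges absolutely if $w\in H^s(B_{2t})$ satisfies \eqref{eq:growth}, and
\begin{equation}\label{eq:cont}
|\tB_\iota(w,\vp)|\le C_t\big([w]_{H^s(B_{2t})}+\Lambda\big)\|\vp\|_{H^s}.
\end{equation}

\begin{lemma}\label{lem:cacc}
Let $\iota$ be any medium, $t\ge1$ and $g\in L^\infty(\R^n)$. Assume that $w\in H^s(B_{8t})$ satisfies \eqref{eq:growth} and
\[
\Big|\tB_\iota(w,\vp)-\int g\vp\Big|\le\Lambda\|\vp\|_{H^s}\qquad\text{for all }\vp\in C_c^\infty(B_{4t}).
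\]
Then, for all $\vp\in C^\infty_c(B_t)$ with $\|\vp\|_{H^s}\le1$,
\[
[w]_{H^s(B_{2t})}+\Big|\int g\vp\Big|\le C_t\,\Lambda^{1/2}\big(\Lambda+\|g\|_{L^\infty}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_{3t})$ equal $1$ in $B_{2t}$. By density we may test with $\eta^2w$. We use \eqref{eq:split} and \eqref{eq:Psi} with $4t$ in place of $t$, together with the identity
\[
\big(w(x)-w(y)\big)\big((\eta^2w)(x)-(\eta^2w)(y)\big)=\big((\eta w)(x)-(\eta w)(y)\big)^2-w(x)w(y)\big(\eta(x)-\eta(y)\big)^2 .
\]
This gives
\[
[\eta w]^2_{H^s(B_{8t})}\le C_t\Lambda\big(\Lambda+\|g\|_{L^\infty}+[\eta w]_{H^s(B_{8t})}\big),
\]
and hence the bound for $w$. The bound for $\int g\vp$ then follows from \eqref{eq:cont}.
\end{proof}

We must keep track of which constants can appear on the right-hand side. Let $X$ be the range of $A$ if $A$ has rank one, and let $X=\R^m$ otherwise. In the first case $X$ is spanned by the positive vector $(\sqrt{a_{ii}})_i$. In both cases $X$ contains the range of $A$.

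\begin{definition}
Let $\iota_0$ be flat. A function $w\in H^s_{\rm loc}(\R^n)$ is a \emph{generalized solution} if it satisfies \eqref{eq:growth} for some $\Lambda$, and there is $\xi\in X$ such that
\[
\tB_{\iota_0}(w,\vp)=\int\xi_{\iota_0}\vp\qquad\text{for all }\vp\in C_c^\infty(\R^n).
\]
\end{definition}

\begin{remark}\label{rem:inv}
(i) Replacing $K_1$ by a bounded function equal to $K_1+O(|y|^{-n-2s-1})$ changes $\tB_{\iota_0}(w,\vp)$ by a term $\int(A\tau)_{\iota_0}\vp$. Hence generalized solutions are preserved by dilations, and by the translations that preserve $\iota_0$.

(ii) In $\tB_{\iota_0}$ we may integrate first in $x',y'$, for fixed $x_n\ne y_n$. Since $\int K(x',x_n)\,dx'=C|x_n|^{-1-2s}$, a function $W(x_n)$ is a generalized solution in $\R^n$ if and only if $W$ is one in $\R$. The same computation shows that $Lh(x_n)=0$ weakly in $\R^n$. For $w=x_j$ with $j<n$, each term integrates to zero by oddness, so $x_j$ is a generalized solution. Constants are generalized solutions by \eqref{eq:BvsB}.
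\end{remark}

\subsection{Classification}

When $i_+\ne i_-$ we use the notation of Section \ref{sec2} with $a=a_{i_+i_+}$, $b=a_{i_+i_-}$ and $c=a_{i_-i_-}$. We call such a medium \emph{active} if $b\le b_*$ and $\beta_*=\mu<2s$.

\begin{lemma}[1D Liouville theorem]\label{lem:1D}
Let $n=1$ and $i_+\ne i_-$. If the medium is active, the generalized solutions are the functions $c_0+c_1h$. Otherwise they are the constants.
\end{lemma}

\begin{proof}
We already know that these functions are generalized solutions. Let $w$ be any generalized solution. Near a point $x\ne0$, and for a cutoff $\eta$ around it, the equation takes the form $(-\Delta)^s(\eta w)=g_1w+g_2$ with $g_1,g_2$ smooth. By interior regularity and iteration, $w\in C^\infty(\R\setminus\{0\})$.

\smallskip
\noindent\emph{Step 1. The Mellin transform.} Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $w_0=\chi w$ and $w_\infty=w-w_0$. For some $\xi\in X$ we have
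\[
Lw_0+\widetilde Lw_\infty=\xi_{\iota_0}\qquad\text{in }\R\setminus\{0\},
\]
where
\[
\widetilde Lv(x)={\rm p.v.}\int\sigma_{\iota_0}(x,y)\big\{(v(x)-v(y))K(x-y)+v(y)K(y)\big\}\,dy .
\]
Let $F=Lw_0$. Since $w_0$ has compact support and $w_\infty$ vanishes near $0$, for all $j\ge0$ we have
\[
(x\partial_x)^jF=O(|x|^{-1-2s})\quad\text{as }|x|\to\infty,\qquad (x\partial_x)^j(F-\xi_{\iota_0})=O(|x|)\quad\text{as }x\to0 .
\]
Write
\[
\widehat v(\beta)=\int_0^\infty\big(v(x),v(-x)\big)\,x^{-\beta-1}\,dx,\qquad \bar\xi=(\xi_{i_+},\xi_{i_-}).
\]
Then $\widehat F(\beta-2s)$ converges for $-1<\re\beta<2s$. It extends to $-1<\re\beta<2s+1$, with the single polar part $\bar\xi/(2s-\beta)$, and for $\re\beta>2s$ the extension is the transform of $F-\xi_{\iota_0}$. It decays faster than any power as $|\im\beta|\to\infty$, locally uniformly in $\re\beta$. Since $2sG(\beta)\sim2s-\beta$ near $2s$, the function
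\[
Y(\beta)=2sG(\beta)\widehat F(\beta-2s)
\]
is holomorphic for $-1<\re\beta<2s+1$, and $Y(2s)=\bar\xi$.

In the variable $\log|x|$, the operators $|x|^{2s}L$ and $|x|^{2s}\widetilde L$ are matrix convolutions. After conjugation by $|x|^{\re\beta}$, their kernels are sums of a compactly supported distribution and an integrable function. This holds for $-1<\re\beta<2s$ in the case of $L$, and for $2s<\re\beta<2s+1$ in the case of $\widetilde L$. The first multiplier is $\sN/(2sG)$, by \eqref{eq:symbol}. The second is given by the same formula, since subtracting the leading power of $t$ at infinity in \eqref{eq:integrals} produces the analytic continuation across $\re\beta=2s$. As $w_0\in L^2$ and $w_\infty$ satisfies \eqref{eq:growth}, we obtain
\[
\sN\widehat{w_0}=Y\quad\text{for }-1<\re\beta<-\tfrac12,\qquad
\sN\widehat{w_\infty}=-Y\quad\text{for }\max\{\gamma,2s\}<\re\beta<2s+1 .
\]
The second identity extends by analyticity to $\gamma<\re\beta<2s+1$.

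By Lemma \ref{lem:basic}(i), $G\sN^{-1}$ is bounded for large $|\im\beta|$. We may thus invert both transforms and shift the contour. We use a line slightly to the left of $\re\beta=-\frac12$ and a line slightly to the right of $\re\beta=\gamma$. For $x>0$ this gives
\begin{equation}\label{eq:res}
\big(w(x),w(-x)\big)=-\sum\operatorname{Res}\big(\sN(\beta)^{-1}Y(\beta)\,x^\beta\big),
\end{equation}
a finite sum over zeros of $D$ with $s-\frac32<\re\beta\le\mu$. These are real by Corollary \ref{cor:zeros}.

\smallskip
\noindent\emph{Step 2. The residues.} On each half-line, every term of \eqref{eq:res} is $|x|^\beta$ times a polynomial in $\log|x|$. If $\beta$ is the least exponent of a nonconstant term on $(0,\infty)$, then $[w]_{H^s(r,2r)}\ge C^{-1}r^{\beta-s+1/2}$ for small $r$. The left side tends to $0$, so $\beta>s-\frac12$. The same holds on $(-\infty,0)$.

By Corollary \ref{cor:zeros}, it follows that all poles in \eqref{eq:res} are simple and lie at $0$, $\beta_0$ or $\beta_*$. The residue of $\sN^{-1}Y$ at a simple pole belongs to the kernel of $\sN$. So the pole at $0$ contributes a constant.

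Suppose that $b\le b_*$ and $\beta_*\le\mu$. If $\beta_*<2s$, the medium is active, and $\beta_*$ contributes a multiple of $h$. If $\beta_*=2s$, then $s\le\frac12$, $m=2$ and $b^2=ac$. In that case $\sN(2s)=-\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ has rank one, and $Y(2s)=\bar\xi$ lies in its range by the definition of $X$. So the adjugate of $\sN(2s)$ annihilates $Y(2s)$. Since the zero of $D$ is simple, there is no pole at $2s$.

It remains to exclude a term $|x|^{2s-1}$ when $s>\frac12$. If it were present, then $v=|x|^{2s-1}$ would be a generalized solution. Since $Lv=0$ away from the origin, \eqref{eq:BvsB} would give $\B_{\iota_0}(v,\vp)=0$ for all $\vp$. But $\B_{\iota_0}(v,\vp)<0$ if $\vp\not\equiv0$ is a nonincreasing function of $|x|$.
\end{proof}

Given a flat medium, we define a space $V_\mu$ of $\mu$-homogeneous functions. It is spanned by
\begin{itemize}
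\item $x_1,\dots,x_{n-1}$, if $\mu=1$;
\item $x_n$, if $\mu=1$ and $i_+=i_-$;
\item $h(x_n)$, if the medium is active.
\end{itemize}
It may be $\{0\}$.

\begin{theorem}[Liouville theorem]\label{thm:liou}
In a flat medium, the space of generalized solutions is $V=\R\oplus V_\mu$.
\end{theorem}

\begin{proof}
The elements of $V$ are generalized solutions by Remark \ref{rem:inv}.

Fix nonnegative functions $\vp_\pm\in C_c^\infty(B_1\cap\{\pm x_n>0\})$ with integral $1$. Let $w$ be a generalized solution with $\|w\|_t\le Ct^{\gamma'}$ for $t\ge1$, where $\gamma'\le\gamma$. For $R\ge1$, the function $w_R=R^{-\gamma'}w(R\,\cdot)$ is a generalized solution, with some right-hand side $g$, and satisfies \eqref{eq:growth} uniformly in $R$. Lemma \ref{lem:cacc} with $\vp_\pm$ gives $\|g\|_{L^\infty}\le C(1+\|g\|_{L^\infty})^{1/2}$. So $g$ is bounded uniformly in $R$, and therefore so is $\|w_R\|_{H^s(B_2)}$. Hence, for fixed $y\in\R^n$,
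\[
\|w(\cdot+y)-w\|_R\le C_yR^{\gamma'-s}\qquad\text{for all }R\ge1 .
\]
If $y_n=0$, this increment is again a generalized solution. We iterate until the exponent is below $-n/2$, and find that all tangential increments of some order vanish. Thus $w$ is a polynomial in $x'$, with coefficients depending on $x_n$.

A polynomial of degree $d$ in $x'$ satisfies $\|w\|_t\ge C^{-1}t^{d-1/2}$ for large $t$. Since $\gamma<\frac32$, we get
\[
w=W_0(x_n)+\sum_{j<n}x_jW_j(x_n),\qquad \|W_j\|_t\le Ct^{\gamma-1}\quad(j\ge1).
\]
Let $i_+\ne i_-$. For $j\ge1$, the function $W_j$ is an increment of $w$, and so a generalized solution. Since $\gamma-1<\mu$, Lemma \ref{lem:1D} shows that it is constant. It is zero if $\mu<1$, because then $\gamma<1$. Hence $W_0$ is a generalized solution, and Lemma \ref{lem:1D} gives $w\in V$.

If $i_+=i_-$, we can take increments in every direction. Then $w$ is a polynomial of degree at most $\gamma$, and again $w\in V$.
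\end{proof}

\section{Some estimates for layered media}\label{sec4}

In this section and the next, $\iota$ is $(\alpha,M)$-layered and $u$ is a weak solution of $Lu=f$, with $f=0$ if $\mu\ge2s$. We normalize
\[
\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty}\le1 .
\]
We fix a point of $B_{1/2}$ and translate it to the origin. The layered structure and the equation then hold in $B_{1/2}$. Constants depend only on $n,s,A,\alpha,M$.

The first lemma rests on the observation, used already in \cite{LV,LN}, that ordered graphs which are close are almost parallel. Let $\alpha'=\alpha/(1+\alpha)$.

\begin{lemma}\label{lem:ranges}
The interval $[0,\frac14]$ is a union of at most $M+1$ consecutive intervals $[\rho,R]$ with the following property. For each of them there is a flat medium $\iota_0$ such that
\begin{equation}\label{eq:density}
\frac{|\{\iota\ne\iota_0\}\cap B_r|}{|B_r|}\le C\vt(r)\quad\text{for all }r>0,\qquad \vt(r):=\frac\rho r+\Big(\frac rR\Big)^{\alpha'}.
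\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,\frac14]$ at the points $|\psi_k(0)|$, and let $[\rho,R]$ be one of the resulting intervals. The estimate is trivial unless $\rho\le r<R/(1+M)$, which we assume.

The set $I=\{k:|\psi_k(0)|\le\rho\}$ consists of consecutive indices. For $k\notin I$ we have $|\psi_k(0)|\ge R$, so the graph of $\psi_k$ misses $B_r$. If $I$ is empty, then $\iota$ is constant in $B_r$, and we let $\iota_0$ be this constant.

Otherwise let $k_-=\min I$ and $k_+=\max I$. For $k\in I$ and all $x'$ we have
\[
0\le\psi_k(x')-\psi_{k_-}(x')\le2\rho+\big(\nabla\psi_k(0)-\nabla\psi_{k_-}(0)\big)\cdot x'+2M|x'|^{1+\alpha}.
\]
Optimizing in $x'$ gives $|\nabla\psi_k(0)-\nabla\psi_{k_-}(0)|\le C\rho^{\alpha'}$. Therefore
\[
|\psi_k(x')-\nabla\psi_{k_-}(0)\cdot x'|\le\rho+Cr^{1+\alpha'}\qquad\text{for }|x'|\le r,\ k\in I .
\]
We take as interface of $\iota_0$ the hyperplane $x_n=\nabla\psi_{k_-}(0)\cdot x'$. Above it we put the phase of the layer just above $\psi_{k_+}$, and below it the phase of the layer just below $\psi_{k_-}$.
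\end{proof}

We call these intervals \emph{ranges}. In each range, $V$ denotes the space of Theorem \ref{thm:liou} for the corresponding $\iota_0$. Next we estimate the error made in replacing $\iota_0$ by a nearby medium.

\begin{lemma}\label{lem:perturb}
There is $\kappa\in(0,\frac12]$, depending only on $s$ and $\mu$, with the following property. Let $\iota_0$ be flat, let $\iota'$ be any medium, and assume that $Z=\{\iota'\ne\iota_0\}$ satisfies $|Z\cap B_t|\le\delta t|B_t|$ for all $t\ge1$. Then $\int_ZK_1\le C\delta^\kappa$, and
\[
\big|\tB_{\iota'}(v,\vp)-\tB_{\iota_0}(v,\vp)\big|\le C_t\,\delta^\kappa\,\|v\|_1\|\vp\|_{H^s}
\]
for all $v\in V$, $t\ge1$ and $\vp\in C_c^\infty(B_t)$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$ and $\|v\|_1=1$. First,
\[
\int_ZK_1\le C\sum_{j\ge1}2^{-2sj}\min\{1,2^j\delta\}\le C\delta^s .
\]
The coefficients $\sigma_{\iota'}$ and $\sigma_{\iota_0}$ agree unless $x\in Z$ or $y\in Z$. Since $\mu\le1$, \eqref{eq:Psi} gives $|\Psi_v|\le C_tK_1(y)$. So the second term in \eqref{eq:split} contributes at most $C_t(\delta^{1/2}+\delta^s)\|\vp\|_{L^2}$.

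For the first term, fix $\mu'$ with $\max\{0,s-\frac12\}<\mu'<\min\{s,\mu\}$. For $x,y\in B_{2t}$ we have
\[
|v(x)-v(y)|\le C_t\min\big\{|x-y|^{\mu'},\ |x-y|\,|x_n|^{\mu'-1}\big\},
\]
and hence
\[
\int_{B_{2t}}|v(x)-v(y)|^2K(x-y)\,dy\le C_t|x_n|^{2\mu'-2s}.
\]
The right side is in $L^q(B_{2t})$ for some $q>1$, so its integral over $Z\cap B_{2t}$ is at most $C_t\delta^{1-1/q}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $\bar u_r$ be the mean of $u$ in $B_r$, and define
\[
U_r(x)=\frac{u(rx)-\bar u_r}{r^\mu},\qquad \iota_r(x)=\iota(rx),\qquad \Lambda(r)=1+\sup_{t\ge r}\|U_t\|_1 .
\]
Our aim is to bound $\Lambda$. This function is finite and nonincreasing, and it satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(\tfrac14)\le C,\qquad \Lambda(r/2)\le C\Lambda(r),\qquad \|U_r\|_t\le C\Lambda(r)\,t^\mu\quad(t\ge1).
\end{equation}
The last bound follows by summing the differences of the means over dyadic scales. By \eqref{eq:density}, Lemma \ref{lem:perturb} applies to $\iota'=\iota_r$ with $\delta=C\vt(r)$. By \eqref{eq:BvsB},
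\begin{equation}\label{eq:Ur}
\tB_{\iota_r}(U_r,\vp)=\int\Big(r^{2s-\mu}f(rx)+\big(AT(r)\big)_{\iota_r}\Big)\vp,\qquad T_j(r):=\int_{\{\iota_r=j\}}U_rK_1,
\end{equation}
for all $\vp\in C_c^\infty(B_{1/(2r)})$. When $\mu=2s$, the growth bound in \eqref{eq:Lambda} does not control the tails $T(r)$, and we have to use the equation.

\begin{lemma}\label{lem:tail}
If $A$ does not have rank one, then $|T(r)|\le C\Lambda(r)$ for $0<r\le\frac14$.
\end{lemma}

\begin{proof}
If $\mu<2s$, this follows from \eqref{eq:Lambda}. Otherwise $m=2$, $A$ is invertible, $\mu=2s$ and $f=0$. Then
\[
T_j(r)=\int_{E_j\setminus B_r}(u-\bar u_r)K .
\]
By \eqref{eq:Lambda} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Tinc}
|T_j(r)-T_j(r')|\le C\Lambda(r)\Big(\int_{\{\iota_r=j\}}K_1\Big)^{1/2}\le C\Lambda(r)\qquad\text{for }r\le r'\le2r .
\end{equation}
We have $|T(\frac14)|\le C$, and there are at most $M+1$ ranges. So it suffices to prove that, in each range,
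\begin{equation}\label{eq:Trange}
|T(r)|\le C\big(\Lambda(r)+|T(R)|\big)\qquad\text{for }r\in[\rho,R],\ r>0 .
\end{equation}
Let $\lambda\ge8$ be a large constant. By \eqref{eq:Tinc}, we only need to consider $\lambda\rho\le r\le R/\lambda$.

Apply Lemma \ref{lem:cacc} to \eqref{eq:Ur}, with $t=1$ and the functions $\vp_\pm$ from the proof of Theorem \ref{thm:liou}. Using \eqref{eq:density}, we get
\begin{equation}\label{eq:Ttest}
\big|(AT(r))_{i_\pm}\big|\le C\lambda^{-\alpha'}|T(r)|+C\Lambda(r)^{1/2}\big(\Lambda(r)+|T(r)|\big)^{1/2}.
\end{equation}

\noindent\emph{Case 1.} Let $i_+\ne i_-$. Then the left sides of \eqref{eq:Ttest} control $|T(r)|$, because $A$ is invertible. For $\lambda$ large we obtain $|T(r)|\le C\Lambda(r)$.

\smallskip
\noindent\emph{Case 2.} Let $i_+=i_-=1$, say. Lemma \ref{lem:perturb} gives $\int_{\{\iota_t=2\}}K_1\le C\vt(t)^\kappa$. The sum of $\vt(t)^{\kappa/2}$ over the scales $t=2^jr\in[r,R]$ is bounded, so \eqref{eq:Tinc} yields
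\[
|T_2(r)|\le|T_2(R)|+C\Lambda(r).
\]
Since $|T|\le C|(AT)_1|+C|T_2|$, the estimate \eqref{eq:Trange} follows from \eqref{eq:Ttest} for $\lambda$ large.
\end{proof}

\section{Regularity in layered media}\label{sec5}

We decrease $\e$, if needed, so that $\e\le\alpha'\kappa$. Fix a range $[\rho,R]$, and set
\[
\omega(r)=\Big(\frac\rho r\Big)^\e+\Big(\frac rR\Big)^\e .
\]
Then $\vt(r)^\kappa\le\omega(r)$ for $\rho\le r\le R$.

Let $v_r\in V$ be the best approximation of $u$ in $L^2(B_r)$, and let $p_r$ be its component in $V_\mu$. We define the excess
\[
e(r)=r^{-\mu}\|u-v_r\|_r .
\]
The space $V$ is finite dimensional and invariant under dilations. In particular, $\|v\|_{t'}\le C(t'/t)^\mu\|v\|_t$ for $v\in V$ and $t'\ge t$, and
\begin{equation}\label{eq:basic-e}
e(r)\le\Lambda(r),\qquad \|p_r\|_1\le C\Lambda(r),\qquad \|U_r\|_1\le e(r)+\|p_r\|_1 .
\end{equation}
For $r\le r'\le2r$ we have $\|v_r-v_{r'}\|_r\le Cr^\mu e(r')$, and hence $\|p_r-p_{r'}\|_1\le Ce(r')$. Summing over dyadic scales, we find that for every integer $l\ge0$
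\begin{equation}\label{eq:dyadic}
\|p_r-p_{2^lr}\|_1+(2^lr)^{-\mu}\|u-v_r\|_{2^lr}\le C\sum_{j=0}^le(2^jr).
\end{equation}

\begin{proposition}\label{prop:blowup}
We have $e(r)\le C\Lambda(r)\,\omega(r)$ for all $r>0$.
\end{proposition}

\begin{proof}
Assume that no such constant exists. Then there are media, solutions, ranges and radii $r_k'>0$, indexed by $k$, such that
\[
\theta_k:=\sup_{r\ge r_k'}\frac{e(r)}{\Lambda(r)\omega(r)}\to\infty .
\]
We omit the index $k$ from $u,e,\Lambda,\omega,\rho,R$. After rotations and passing to a subsequence, the flat medium $\iota_0$ does not depend on $k$.

\smallskip
\noindent\emph{Step 1. The blow-up sequence.} Each $\theta_k$ is finite, because $e\le\Lambda$. Choose $r_k\ge r_k'$ at which the quotient is at least $\theta_k/2$, and write $e_k,\Lambda_k,\omega_k$ for the values at $r_k$. Then
\begin{equation}\label{eq:small}
\omega_k\le\frac{\Lambda_k\omega_k}{e_k}\le\frac2{\theta_k}\to0 .
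\end{equation}
In particular, $\rho<r_k<R$ for large $k$, and $r_k\to0$. For $t\ge1$ we have
\[
e(tr_k)\le\theta_k\Lambda_k\,t^\e\omega_k\le2t^\e e_k .
\]
Let $P_k\in V$ be the orthogonal projection of $U_{r_k}$ in $L^2(B_1)$, so that $\|P_k\|_1\le\Lambda_k$, and put
\[
w_k=\frac{U_{r_k}-P_k}{e_k}.
\]
By construction and \eqref{eq:dyadic},
\begin{equation}\label{eq:wk}
\|w_k\|_1=1,\qquad w_k\perp V\ \text{in }L^2(B_1),\qquad \|w_k\|_t\le Ct^\gamma\quad(t\ge1).
\end{equation}

\smallskip
\noindent\emph{Step 2. The equation for $w_k$.} Write $\iota^k=\iota_{r_k}$. Since $V$ is a finite dimensional space of generalized solutions, there is $\xi^k\in X$ with
\[
\tB_{\iota_0}(P_k,\vp)=\int\xi^k_{\iota_0}\vp,\qquad|\xi^k|\le C\Lambda_k .
\]
Let $\zeta^k=(AT(r_k)-\xi^k)/e_k\in X$. Fix $t\ge1$, and let $\vp\in C_c^\infty(B_t)$. Consider the three quantities
\[
\tB_{\iota^k}(P_k,\vp)-\tB_{\iota_0}(P_k,\vp),\qquad \int\big(\xi^k_{\iota^k}-\xi^k_{\iota_0}\big)\vp,\qquad r_k^{2s-\mu}\int f(r_kx)\,\vp .
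\]
Each is bounded by $C_t\Lambda_k\omega_k\|\vp\|_{H^s}$. This follows from Lemma \ref{lem:perturb} for the first, and from \eqref{eq:density} for the second. For the third, recall that $f=0$ or $\e<2s-\mu$. By \eqref{eq:Ur} and \eqref{eq:small}, as $k\to\infty$,
\begin{equation}\label{eq:wkeq}
\tB_{\iota^k}(w_k,\vp)=\int g_k\vp+o(1)\|\vp\|_{H^s}\qquad\text{uniformly in }\vp\in C_c^\infty(B_t),
\end{equation}
with $g_k=\zeta^k_{\iota^k}$.

If $A$ does not have rank one, Lemma \ref{lem:tail} gives $|\zeta^k|\le C\Lambda_k/e_k$. Then \eqref{eq:wkeq} also holds with $g_k=\zeta^k_{\iota_0}$, and we make this choice. If $A$ has rank one, we keep $g_k=\zeta^k_{\iota^k}$, which is a constant times a function bounded between two positive constants. In both cases
\[
\|g_k\|_{L^\infty}\le C\max_\pm\Big|\int g_k\vp_\pm\Big| .
\]

\smallskip
\noindent\emph{Step 3. The limit.} Lemma \ref{lem:cacc} with $t=1$ now gives $\|g_k\|_{L^\infty}\le C(1+\|g_k\|_{L^\infty})^{1/2}$, so the sequence $g_k$ is bounded. The same lemma then bounds $w_k$ in $H^s(B_t)$, for every $t$ and all large $k$. Along a subsequence, $w_k\to w$ strongly in $L^2_{\rm loc}$ and weakly in $H^s_{\rm loc}$. Moreover $\sigma_{\iota^k}\to\sigma_{\iota_0}$ and $g_k\to\xi_{\iota_0}$ boundedly and locally in measure, for some $\xi\in X$.

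By \eqref{eq:split}, \eqref{eq:Psi} and the growth bound in \eqref{eq:wk}, we can pass to the limit in \eqref{eq:wkeq}. So $w$ is a generalized solution, and $w\in V$ by Theorem \ref{thm:liou}. But \eqref{eq:wk} gives $w\perp V$ and $\|w\|_1=1$, a contradiction.
\end{proof}

We now sum this estimate over the scales of each range.

\begin{theorem}\label{thm:reg}
The estimate \eqref{eq:est} holds in the settings of Theorems \ref{thm:opt} and \ref{thm:multi}.
\end{theorem}

\begin{proof}
Fix a range $[\rho,R]$ and a large constant $\lambda$. Let $r>0$ and $\lambda\rho\le r\le t\le R/\lambda$. Choose $l\ge0$ with $R/(2\lambda)<2^lt\le R/\lambda$. By \eqref{eq:basic-e}, \eqref{eq:dyadic} and Proposition \ref{prop:blowup},
\[
\|U_t\|_1\le\|p_{2^lt}\|_1+C\Lambda(r)\sum_{j=0}^l\omega(2^jt)\le C\Lambda\Big(\frac R{2\lambda}\Big)+C\lambda^{-\e}\Lambda(r),
\]
with $C$ independent of $\lambda$. The resulting bound is trivially true for $t>R/\lambda$ as well. We take the supremum over $t\ge r$, and fix $\lambda$ so that $C\lambda^{-\e}\le\frac12$. This gives $\Lambda(r)\le C\Lambda(R/(2\lambda))$.

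The doubling property in \eqref{eq:Lambda} covers the scales near the two ends of the range. Hence
\[
\Lambda(r)\le C\Lambda(R)\qquad\text{for all }r\in[\rho,R],\ r>0 .
\]
There are at most $M+1$ ranges, so $\Lambda(r)\le C$ for all $r>0$.

Thus the mean square oscillation of $u$ in $B_r(x_0)$ is at most $Cr^{2\mu}$, for all $x_0\in B_{1/2}$ and $r>0$. Campanato's characterization of $C^{0,\mu}$, valid for $0<\mu\le1$, gives \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Translate $x_0$ to the origin and consider the last range, $[0,R]$. Its flat medium has two different phases, separated by the tangent plane at $x_0$. Proposition \ref{prop:blowup} and the bound for $\Lambda$ give $e(r)\le C(r/R)^\e$. Hence $p_r$ converges to some $p\in V_\mu$ as $r\to0$.

The functions $(u(r\,\cdot)-u(0))/r$ are uniformly Lipschitz in $B_1$ for small $r$, vanish at $0$, and converge to $p$ in $L^2(B_1)$ modulo constants. So they converge uniformly, that is,
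\[
u(x)=u(0)+p(x)+o(|x|).
\]
If $s>\frac12$ and $b=b_*$, then $p$ is a tangential linear function plus a multiple of $h$. Since $S(1)=-1$ and $G(1)=2s-1$, the slopes of $h$ in $E_1$ and $E_2$ are $b$ and $2sa-(2s-1)b$. In the other cases the medium is not active, and $p$ is a tangential linear function.
\end{proof}

\section{Optimality of the exponent}\label{sec6}

There are two obstructions to better estimates. The first one appears at a single flat interface.

\begin{proposition}\label{prop:ex1}
Let $b<b_*$ and $E_1=\{x_n>0\}$. There is a weak solution of $Lu=0$ in $B_1$ such that
\[
u(te_n)-u(0)\ge\tfrac b2\,t^{\beta_*}\qquad\text{for }0<t<\tfrac12 .
\]
\end{proposition}

\begin{proof}
Here $\mu=\beta_*<2s$, and $Lh(x_n)=0$ in $\R^n$. For $R\ge2$, the bounded function $h_R=h(x_n)\mathbf 1_{B_R}$ therefore solves $Lh_R=f_R$ in $B_1$, with $\|f_R\|_{L^\infty(B_1)}\le CR^{\mu-2s}$.

Let $w_R\in H^s(\R^n)$ solve $Lw_R=f_R$ in $B_1$, with $w_R=0$ outside $B_1$. Stampacchia's truncation argument gives $\|w_R\|_{L^\infty}\le C\|f_R\|_{L^\infty}$. By Theorem \ref{thm:reg},
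\[
\|w_R\|_{C^{0,\mu}(B_{1/2})}\le CR^{\mu-2s}.
\]
Since $h(t)=bt^\mu$ for $t>0$, we can take $u=h_R-w_R$ with $R$ large.
\end{proof}

The second one is produced by a thin layer.

\begin{proposition}\label{prop:ex2}
Let $s<\frac12$, $b^2\ne ac$ and $2s<\mu'\le1$. For $\delta\in(0,1)$ let
\[
E_1=\{0<x_n<\delta\}\cup\{x_n>2\}.
\]
Let $u_\delta$ solve $Lu_\delta=0$ in $B_1$, with $u_\delta=\mathbf 1_{\{x_n>2\}}$ outside $B_1$. Then $0\le u_\delta\le1$, and $\|u_\delta\|_{C^{0,\mu'}(B_{1/2})}\to\infty$ as $\delta\to0$.
\end{proposition}

\begin{proof}
The solution is obtained by minimizing the energy, and truncation shows that $0\le u_\delta\le1$. Suppose that the norms stay bounded along a sequence $\delta\to0$. Since $\mu'>2s$, the integrals
\[
I_j(x)=\int_{E_j}\big(u_\delta(x)-u_\delta(y)\big)K(x-y)\,dy,\qquad j=1,2,
\]
converge absolutely and are continuous in $B_{1/4}$. The equation says that $aI_1+bI_2=0$ in $E_1\cap B_{1/4}$, and that $bI_1+cI_2=0$ in $E_2\cap B_{1/4}$. By continuity both relations hold at the origin. Since $b^2\ne ac$, we get $I_1(0)=I_2(0)=0$.

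We have $|u_\delta(0)-u_\delta(y)|\le C\min\{1,|y|^{\mu'}\}$. By dominated convergence, the contribution of the layer $\{0<y_n<\delta\}$ to $I_1(0)$ tends to $0$. The remaining part is $(u_\delta(0)-1)\int_{\{y_n>2\}}K$, so $u_\delta(0)\to1$. On the other hand,
\[
0=I_2(0)\ge u_\delta(0)\int_{\{y_n<-1\}}K-\int_{\R^n}\min\big\{C|y|^{\mu'},\,1-u_\delta(0)\big\}K(y)\,dy .
\]
The right side has a positive limit, which is a contradiction.
\end{proof}

We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorems \ref{thm:opt} and \ref{thm:multi}]
The estimates are contained in Theorem \ref{thm:reg}. If $\mu(a,b,c)<1$, then either $b<b_*$, or $s<\frac12$ and $b^2>ac$. These cases are covered by Propositions \ref{prop:ex1} and \ref{prop:ex2}, whose media are $(\alpha,2)$-layered. For Theorem \ref{thm:multi}, we apply Proposition \ref{prop:ex1} to a pair of phases attaining the minimum.
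\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
By \eqref{eq:mu}, condition (ii) is equivalent to $\mu(a,b,c)=1$. By Theorem \ref{thm:opt}, so is condition (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BASL} I. Babu\v ska, B. Andersson, P. J. Smith, K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

\bibitem{BV} E. Bonnetier, M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000), 651--677.

\bibitem{BC17} J. P. Borthagaray, P. Ciarlet Jr., \emph{Nonlocal models for interface problems between dielectrics and metamaterials}, conference paper, IEEE, 2017; hal-01547364.

\bibitem{BC25} J. P. Borthagaray, P. Ciarlet Jr., \emph{On some coupled local and nonlocal diffusion models}, arXiv:2505.19765.

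\bibitem{Covi} G. Covi, \emph{Inverse problems for a fractional conductivity equation}, Nonlinear Anal. 193 (2020), 111418.

\bibitem{Daoud} M. Daoud, \emph{Nonlocal transmission problems with sign-changing coefficients: analysis, reconstruction and approximation}, arXiv:2604.09641.

\bibitem{DRVW} S. Dipierro, X. Ros-Oton, E. Valdinoci, M. Weidner, \emph{The Neumann problem for the fractional Laplacian: optimal regularity via the Mellin transform}, arXiv:2510.13340.

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{Definition of fractional Laplacian for functions with polynomial growth}, Rev. Mat. Iberoam. 35 (2019), 1079--1122.

\bibitem{Fall} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020), 181.

\bibitem{FR} M. M. Fall, X. Ros-Oton, \emph{Global Schauder theory for minimizers of the $H^s(\Omega)$ energy}, J. Funct. Anal. 283 (2022), 109523.

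\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{Kas} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations 34 (2009), 1--21.

\bibitem{KNW} K. Kim, S. Nowak, M. Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem{Kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{Kri} D. Kriventsov, \emph{Regularity for a local-nonlocal transmission problem}, Arch. Ration. Mech. Anal. 217 (2015), 1103--1195.

\bibitem{KNS} T. Kuusi, S. Nowak, Y. Sire, \emph{Gradient regularity and first-order potential estimates for a class of nonlocal equations}, arXiv:2212.01950.

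\bibitem{LN} Y. Y. Li, L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y. Y. Li, M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{Now} S. Nowak, \emph{Higher H\"older regularity for nonlocal equations with irregular kernel}, Calc. Var. Partial Differential Equations 60 (2021), 24.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016), 2079--2154.

\bibitem{SGP} P. Seleson, M. Gunzburger, M. L. Parks, \emph{Interface problems in nonlocal diffusion and sharp transitions between local and nonlocal domains}, Comput. Methods Appl. Mech. Engrg. 266 (2013), 185--204.

\bibitem{Serra} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

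\end{thebibliography}

\end{document}
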